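\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\ad{\operatorname{ad}}
\newcommand\sll{\operatorname{sl}}
\newcommand\dia{\operatorname{diag}}
\newcommand\red{\operatorname{red}}
\newcommand\cL{\mathcal L}
\newcommand\cH{\mathcal H}
\newcommand\cB{\mathcal B}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}

\begin{document}

\title{Integrable roots, invariant forms and locally Lie tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve two problems of Neeb on split Lie algebras generated by integrable roots. Suppose that these roots form a connected set and that any two of them are of finite or affine type. We prove that the derived algebra has a nonzero invariant form, and that its quotient by the radical is a locally Lie $G$-torus. If the whole algebra has a nondegenerate invariant form, then it is a locally extended affine Lie algebra. We also show that the condition on pairs of roots is equivalent to the absence of nonabelian free subalgebras.
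\end{abstract}

\maketitle

The base field $F$ has characteristic $0$. Cartan subalgebras and root spaces may have any dimension.

\section{Introduction}

A Kac--Moody algebra is generated by its Cartan subalgebra and by integrable copies of $\sll_2$ indexed by a base of its root system. The base is used to construct the invariant form and to decide how fast the algebra grows. Extended affine Lie algebras have no such base in general, and for them the form is an axiom. It is natural to ask how much follows from the integrable copies of $\sll_2$ alone.

A {\bf split Lie algebra} is a Lie algebra $\cL$ with a subalgebra $\cH$ such that
$$\cL=\bigoplus_{\xi\in\cH^*}\cL_\xi\quad\text{and}\quad\cL_0=\cH,$$
where $\cL_\xi$ is the simultaneous eigenspace of $\ad\cH$ for $\xi$. Let $R=\{\xi\mid\cL_\xi\ne0\}$ be the set of {\bf roots}. Following Neeb \cite{N1,N2}, we call a root $\alpha$ {\bf integrable} if there are $e\in\cL_\alpha$ and $f\in\cL_{-\alpha}$ such that $\alpha([e,f])\ne0$ and $\ad e$, $\ad f$ are locally nilpotent. Its {\bf coroot} $\alpha^\vee$ is the multiple of $[e,f]$ with $\alpha(\alpha^\vee)=2$. We write $\Phi$ for the set of integrable roots. The {\bf core} $K$ is the subalgebra generated by all $\cL_\alpha$ with $\alpha\in\Phi$.

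We say that $\cL$ is {\bf $2$-affine} if the following conditions hold.
\begin{itemize}
\item[(S1)] $\cL$ is {\bf coral}, i.e., $\cL=\cH+K$. In this case $K=[\cL,\cL]$.
\item[(S2)] $\Phi$ is nonempty and {\bf connected}, where $\alpha$ and $\beta$ are joined if $\alpha(\beta^\vee)\ne0$.
\item[(S3)] $\alpha(\beta^\vee)\beta(\alpha^\vee)\le4$ for all $\alpha,\beta\in\Phi$.
\end{itemize}
Condition (S3) is called (2-Aff) in \cite{N2}.

Suppose that a split Lie algebra has a nondegenerate invariant symmetric bilinear form. Each root $\xi$ is then represented by an element $t_\xi\in\cH$. The algebra is a {\bf locally extended affine Lie algebra} ({\bf LEALA}) if (S2) holds and every root with $\xi(t_\xi)\ne0$ is integrable \cite{MY1}. This class contains the extended affine Lie algebras of \cite{AABGP}. By the Kac Conjecture, proved in \cite[Thm 3.10]{MY1}, every LEALA satisfies (S3). Examples of $2$-affine Lie algebras are:

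(1) the locally finite split simple Lie algebras,

(2) the affine Kac--Moody algebras,

(3) the subalgebra $\cH+K$ of any LEALA, and

(4) the locally Lie $G$-tori with $G$ torsion-free, extended by degree derivations.

\smallskip

Neeb asked two questions in the converse direction. Does the core of a $2$-affine Lie algebra carry an invariant symmetric bilinear form \cite[Problem 1.13]{N2}? Is a $2$-affine Lie algebra with a nondegenerate invariant form always a LEALA \cite[Problem 2.3]{N2}? We answer both affirmatively.

\begin{theorem}\label{thmform}
The core $K$ of a $2$-affine Lie algebra $\cL$ has a nonzero $\cL$-invariant symmetric bilinear form $\cB$, unique up to a scalar. Its radical $J$ is the largest ideal of $\cL$ that is properly contained in $K$.
\end{theorem}

\begin{theorem}\label{thmleala}
A $2$-affine Lie algebra with a nondegenerate invariant symmetric bilinear form is a LEALA.
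\end{theorem}

We also identify the algebras that occur. Put
$$Q=\ZZ\Phi\quad\text{and}\quad G=\{\sigma\in Q\mid\sigma(\alpha^\vee)=0\text{ for all }\alpha\in\Phi\}.$$
The {\bf rank} of $\cL$ is the dimension of $(Q/G)\otimes\QQ$. Locally Lie $G$-tori are recalled in Section 6.

\begin{theorem}\label{thmtorus}
Let $\cL$ be $2$-affine. Then $K/J$ is a centerless locally Lie $G$-torus, and it is the centerless core of a LEALA. If the rank is at least $2$, then $K$ itself is a locally Lie $G$-torus and $J$ is its center.
\end{theorem}

The last assertion fails in rank $1$ (Example \ref{example}).

To our knowledge, Neeb's problems had been settled only under additional hypotheses. Neeb showed that a Kac--Moody algebra satisfying (S2) and (S3) is of finite or affine type \cite[Prop.~1.9]{N2}, and he studied the subalgebras generated by two integrable roots in \cite[Sec.~III]{N1}. Yoshii \cite{Y1} constructed invariant forms on Lie tori by means of their coordinate algebras (see also \cite{Ne}). The definition of a Lie torus already requires a grading by a finite root system, with an $\sll_2$-triple through every root vector of nonzero weight. These are the properties that have to be proved here. Our argument uses no coordinate algebras, so it also gives a uniform proof of Yoshii's theorem for torsion-free groups.

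The method comes from the work of Morita and Yoshii on locally affine Lie algebras \cite{MY2}. They pass from finite to infinite rank by gluing objects that are unique after normalization. They then regard a vector in a null root space as a diagonal derivation of a loop algebra. Shift maps show that such a derivation of degree $m$ is the sum of a diagonal matrix times $t^m$ and a vector field $a\,t^{m+1}\frac{d}{dt}$, and the invariant form forces $a=0$ when $m\ne0$.

We use this argument in the opposite order. Null root vectors of $K$ act as diagonal derivations on its affine subalgebras, and we must prove that $a=0$ before any form is available. The algebra $K$ need not have shift maps. However, each of its elements has finitely many substitutes for its shifts, and these suffice. Once the vector fields are excluded, the form can be written down.

Section 2 contains the basic facts on integrable roots. In Section 3 we bound the roots in finitely generated subgroups of $Q$ and deduce Theorem \ref{thmleala}. Diagonal derivations are treated in Section 4. Theorems \ref{thmform} and \ref{thmtorus} are proved in Sections 5 and 6. In Section 7 we obtain the following alternative.

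\begin{theorem}\label{thmfree}
A coral split Lie algebra satisfies {\rm (S3)} if and only if it contains no nonabelian free Lie algebra. If it is $2$-affine, then every finitely generated subalgebra of $K/J$ has polynomial growth, and the same holds for $K$ in rank at least $2$.
\end{theorem}

For Kac--Moody algebras, the growth dichotomy goes back to Kac \cite{K1}. The classifications of Mathieu \cite{M} and of Iohara and Mathieu \cite{IM} do not require integrable roots, but they concern graded simple algebras that are $\ZZ$-graded of finite growth, or $\ZZ^n$-graded with all multiplicities one. We assume no simplicity, no finiteness of multiplicities and no bound on the rank of $Q$. Section 8 gives the example in rank $1$.

\section{Integrable roots}

Let $\cL$ be a split Lie algebra. Its center is
$$Z=\{h\in\cH\mid\xi(h)=0\text{ for all }\xi\in R\}.$$
For each $\alpha\in\Phi$, fix an $\sll_2$-triple $e_\alpha,\alpha^\vee,f_\alpha$. Under this triple $\cL$ is a sum of finite-dimensional simple modules. The first four of the following facts are standard consequences, and the fifth is \cite[Prop.~1.3]{N2}. Here $\alpha,\beta\in\Phi$ and $\xi\in R$.
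\begin{itemize}
\item[(I1)] $\dim\cL_\alpha=1$ and $2\alpha\notin R$.
\item[(I2)] $\xi(\alpha^\vee)\in\ZZ$, and $\xi-k\alpha\in R$ for all integers $k$ between $0$ and $\xi(\alpha^\vee)$. If $\xi(\alpha^\vee)>0$, then $\ad f_\alpha$ is injective on $\cL_\xi$.
\item[(I3)] If $[e_\alpha,x]\ne0$, then $[f_\alpha,[e_\alpha,x]]\ne0$.
\item[(I4)] The reflection $s_\alpha(\xi)=\xi-\xi(\alpha^\vee)\alpha$ preserves $R$ and $\Phi$, and $(s_\alpha\beta)^\vee=\beta^\vee-\alpha(\beta^\vee)\alpha^\vee$.
\item[(I5)] $\alpha(\beta^\vee)$ and $\beta(\alpha^\vee)$ are both positive, both zero or both negative.
\end{itemize}

For $\Pi\subset\Phi$, let $K(\Pi)$ be the subalgebra generated by the spaces $\cL_{\pm\alpha}$, $\alpha\in\Pi$. It is spanned by iterated brackets of these generators, so
\begin{equation}\label{span}
K(\Pi)_\xi=\sum_{\alpha\in\pm\Pi}[\cL_\alpha,K(\Pi)_{\xi-\alpha}].
\end{equation}
In particular, $K(\Pi)$ is perfect and $K(\Pi)_0$ is spanned by the coroots of $\Pi$.

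We write $\mathfrak g'(A)$ for the derived Kac--Moody algebra of a generalized Cartan matrix $A$. It is defined over $\QQ$, and the results that we quote from \cite{K2} hold over $F$. The next lemma is close to results of \cite[Sec.~III]{N1}. We prove it in the form needed here.

\begin{lemma}\label{ranktwo}
Let $\alpha,\beta\in\Phi$ with $\alpha\ne\pm\beta$, and suppose that $a=-\beta(\alpha^\vee)$ and $b=-\alpha(\beta^\vee)$ are nonnegative. As a graded algebra, $K(\alpha,\beta)$ is a quotient of $\mathfrak g'(A)$ by a central ideal, where $A$ has size $2$ and one of the following holds.

{\rm (1)} The simple roots are $\alpha,\beta$, and the off-diagonal entries of $A$ are $-a,-b$.

{\rm (2)} We have $a=b$. After a possible exchange of $\alpha$ and $\beta$, the simple roots are $\alpha$ (short) and $\beta-\alpha$ (long), and the off-diagonal entries are $-a-2,-1$.

Thus $A$ is of finite, affine or indefinite type according as $ab<4$, $ab=4$ or $ab>4$.
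\end{lemma}

\begin{proof}
By (I1) and integrality, $\alpha$ and $\beta$ are linearly independent. If $\beta-2\alpha$ were a root, then $-2\alpha$ would be a root by (I2), since $(\beta-2\alpha)(\beta^\vee)>0$. The same argument gives
\begin{equation}\label{noroots}
\pm(\beta-2\alpha),\ \pm(\alpha-2\beta)\notin R.
\end{equation}
Put $x=[f_\alpha,e_\beta]$ and $y=[e_\alpha,f_\beta]$. If $x=y=0$, then $\sll_2$-theory shows that the two given triples satisfy the Serre relations for the matrix in (1).

Otherwise we may assume that $x\ne0$. By \eqref{noroots}, $x$ is a lowest weight vector for the triple of $\alpha$ and a highest weight vector for that of $\beta$. With (I1), this gives
$$[e_\alpha,x]=(a+2)e_\beta,\qquad[f_\beta,x]=-(b+2)f_\alpha,$$
and hence $[y,x]=(a+2)\beta^\vee-(b+2)\alpha^\vee$. The element
$$h=\frac{\beta^\vee}{b+2}-\frac{\alpha^\vee}{a+2}$$
satisfies $(\beta-\alpha)(h)=2$, so $x$, $h$ and a multiple of $y$ form an $\sll_2$-triple. By \eqref{noroots}, $\cL_\alpha\oplus\cL_\beta$ is a nontrivial $2$-dimensional module for this triple. Therefore $\alpha(h)=-1$, which means that $a=b$. The triple of $\alpha$ and the new triple generate $K(\alpha,\beta)$. By \eqref{noroots} and $\sll_2$-theory, they satisfy the Serre relations for the matrix in (2).

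In both cases the Gabber--Kac Theorem \cite[Thm 9.11]{K2} gives a graded epimorphism $\mathfrak g'(A)\to K(\alpha,\beta)$. Its kernel is a graded ideal containing no Chevalley generator, so it is central \cite[Prop.~1.7]{K2}.
\end{proof}

\section{Roots of $2$-affine Lie algebras}

In Sections 3--6, $\cL$ is $2$-affine. Then $R\subset Q$, and $\cL_\xi=K_\xi$ for $\xi\ne0$. By (S3) and (I5),
\begin{equation}\label{four}
|\alpha(\beta^\vee)|\le4\quad\text{for all }\alpha,\beta\in\Phi.
\end{equation}
Fix $\alpha_0\in\Phi$. The letter $\Pi$ will denote a finite connected subset of $\Phi$ containing $\alpha_0$. By (S2), $\Phi$ is the directed union of these subsets.

Let $W_\Pi$ be the group generated by the $s_\beta$, $\beta\in\Pi$, and let $\bar V$ be the quotient of $\QQ\Pi$ by the common kernel of the coroots of $\Pi$. The image of $W_\Pi\Pi$ in $\bar V$ is finite by \eqref{four}. By (I2) and (I4), it is a root system, possibly nonreduced. It is irreducible because $\Pi$ is connected. Pulling back an invariant scalar product, we obtain a positive semidefinite symmetric form on $\QQ\Pi$ with
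\begin{equation}\label{rootform}
(\alpha_0,\alpha_0)=2\quad\text{and}\quad2(\xi,\beta)=(\beta,\beta)\,\xi(\beta^\vee)
\end{equation}
for $\xi\in\QQ\Pi$ and $\beta\in\Pi$. Since $\Pi$ is connected, \eqref{rootform} determines the form. Hence the forms for different $\Pi$ are compatible, and we have the following. (See \cite{KN,LN} for related results on reflection groups and reflection systems.)

\begin{lemma}\label{semidef}
There is a positive semidefinite form on $\QQ\Phi$ that satisfies \eqref{rootform} for all $\xi\in\QQ\Phi$ and $\beta\in\Phi$. The numbers $(\beta,\beta)$, $\beta\in\Phi$, are positive and take finitely many values, and $G=\{\sigma\in Q\mid(\sigma,\sigma)=0\}$. \qed
\end{lemma}

We call the elements of $G$ {\bf isotropic} and the other elements of $Q$ {\bf anisotropic}. We write $|\xi|=(\xi,\xi)^{1/2}$.

Given $\Pi$, lift a base of the above finite root system to a subset $B$ of $W_\Pi\Pi$. Then $W_BB$ is a finite reduced irreducible root system with Weyl group $W_B$, acting on $\ZZ B$, and
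$$\ZZ\Pi=\ZZ B\oplus G_\Pi,\quad\text{where }G_\Pi=G\cap\ZZ\Pi.$$
Each $\gamma\in\Pi$ has the form $\gamma=r\beta+\sigma_\gamma$ with $r\in\{1,2\}$, $\beta\in W_BB$ and $\sigma_\gamma\in G_\Pi$. The elements $\sigma_\gamma$ generate $G_\Pi$.

\begin{lemma}\label{twelve}
We have $\Phi+12G\subset\Phi$. Consequently, $2\alpha+24G$ contains no root if $\alpha\in\Phi$.
\end{lemma}

\begin{proof}
Let $\alpha\in\Pi$. For $\gamma=r\beta+\sigma_\gamma$ as above, we compute $s_\gamma s_\beta(\xi)=\xi+\xi(\gamma^\vee)\sigma_\gamma$. Conjugation by $w\in W_B$ gives the map $\xi\mapsto\xi+\xi((w\gamma)^\vee)\sigma_\gamma$. By irreducibility we can choose $w$ with $\alpha((w\gamma)^\vee)\ne0$, and this integer divides $12$ by \eqref{four}. Applying powers of these maps, we get $\alpha+12G_\Pi\subset\Phi$. Now let $\Pi$ vary. The second assertion follows from (I1).
\end{proof}

So far only the integrable roots are known to have bounded length. The next result controls all roots.

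\begin{proposition}\label{bounded}
For each $\Pi$, the set $R\cap\ZZ\Pi$ is finite modulo $G_\Pi$.
\end{proposition}

\begin{proof}
It suffices to bound $|\xi|$ for $\xi\in R\cap\ZZ\Pi$. Let $n$ be the cardinality of $\Pi$ and let $c=\max_{\gamma\in\Pi}|\gamma|$.

Write $\xi=\nu+\sigma$ with $\nu\in\ZZ B$ and $\sigma\in G_\Pi$, and suppose that $\nu\ne0$. The orbit $W_B\nu$ spans $\QQ B$ and has sum zero. Thus, for any $\gamma\in\Pi$, there is $w\in W_B$ with $(w\nu,\gamma)<0$. By (I2), $w\xi+\gamma$ is a root. Its component in $G_\Pi$ is $\sigma+\sigma_\gamma$, and its length is at least $|\xi|-c$. If $|\xi|>23nc$, then at most $23n$ such steps lead to a root
$$\nu'+\sigma'\quad\text{with}\quad\nu'\in\ZZ B,\quad\sigma'\in24G_\Pi,\quad|\nu'|\ge|\xi|-23nc.$$

By (I2), the set $X=\{\mu\in\ZZ B\mid\mu+\sigma'\in R\}$ is saturated for the root system $W_BB$. Hence it contains every point of $\ZZ B$ in the convex hull of $W_B\nu'$ (see \cite[Ch.~VIII, \S7]{Bo}). For real unit vectors $u,v$, we have $\max_{w\in W_B}(wu,v)>0$. By compactness this maximum is at least a constant $c'>0$, so the convex hull contains the ball of radius $c'|\nu'|$ about $0$. If $|\xi|$ is large enough, it follows that $2\alpha\in X$ for $\alpha\in B$. This contradicts Lemma \ref{twelve}.
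\end{proof}

\begin{corollary}\label{dichotomy}
Let $\xi$ be an anisotropic root. If $\xi([\cL_\xi,\cL_{-\xi}])\ne0$, then $\xi\in\Phi$. Otherwise $[\cL_\xi,\cL_{-\xi}]\subset Z$.
\end{corollary}

\begin{proof}
Let $\eta\in R$ and $M=\bigoplus_{k\in\ZZ}\cL_{\eta+k\xi}$. Choosing $\Pi$ with $\xi,\eta\in\ZZ\Pi$, we see from Proposition \ref{bounded} that only finitely many summands are nonzero. Hence any $x\in\cL_\xi$ and $y\in\cL_{-\xi}$ act nilpotently on $M$. As $\eta$ is arbitrary, the first assertion follows.

Suppose that $\xi([x,y])=0$. Then $[x,y]$ acts on $M$ as the scalar $c=\eta([x,y])$, and $[(\ad x)^k,\ad y]=kc(\ad x)^{k-1}$ on $M$. Taking the least $k$ with $(\ad x)^kM=0$, we find $c=0$. Thus $[x,y]\in Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmleala}]
For a nonzero root $\xi$, invariance and nondegeneracy give $[\cL_\xi,\cL_{-\xi}]=Ft_\xi$. In particular $t_\xi\in K_0$. If $\xi(t_\xi)\ne0$, then $\xi\notin G$, because $G$ vanishes on $K_0$. Hence $\xi\in\Phi$ by Corollary \ref{dichotomy}.
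\end{proof}

In the absence of a form, an anisotropic root need not be integrable. We call an anisotropic root {\bf inert} if it is not in $\Phi$.

\begin{lemma}\label{products}
{\rm (1)} If $\alpha,\beta\in\Phi$, $\alpha+\beta\notin G$ and $[\cL_\alpha,\cL_\beta]\ne0$, then $\alpha+\beta\in\Phi$.

{\rm (2)} If $\xi$ is inert and $\alpha,\ \xi+\alpha\in\Phi$, then $[\cL_\alpha,\cL_\xi]=0$.
\end{lemma}

\begin{proof}
(1) By Lemma \ref{ranktwo}, applied to $\alpha$ and $\pm\beta$, the algebra $K(\alpha,\beta)$ is of finite or affine type. Its imaginary roots lie in $\ZZ\alpha+\ZZ\beta$ and vanish on $\alpha^\vee$ and $\beta^\vee$, so they are isotropic. Thus $\alpha+\beta$ is a real root of $K(\alpha,\beta)$, and Corollary \ref{dichotomy} applies.

(2) If the bracket is nonzero, then $[\cL_{-\alpha},\cL_{\xi+\alpha}]\ne0$ by (I3). Then (1) gives $\xi\in\Phi$, a contradiction.
\end{proof}

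\section{Diagonal derivations of affine subalgebras}

Fix $\beta\in\Phi$ and $0\ne\sigma\in G$ with $\beta+\sigma\in\Phi$, and put $S=K(\beta,\beta+\sigma)$. We apply Lemma \ref{ranktwo} to $\beta$ and $-\beta-\sigma$. It shows that $S$ has type $\mathrm A_1^{(1)}$ or $\mathrm A_2^{(2)}$, that $\sigma$ generates its imaginary roots, and that $\beta$ is short in the second case. The elements $\pm\beta+k\sigma$ are real roots of $S$. Hence they lie in $\Phi$, and $\cL_{\pm\beta+k\sigma}\subset S$. Since $(\beta+\sigma)^\vee-\beta^\vee\in Z$, we have $S_0\subset F\beta^\vee+Z$, and the center of $S$ lies in $Z$.

The loop realization \cite[Ch.~7, 8]{K2} provides nonzero elements
$$X_k\in S_{\beta+k\sigma},\qquad Y_k\in S_{-\beta+k\sigma},\qquad H_k\in S_{k\sigma}\qquad(k\in\ZZ)$$
such that
\begin{equation}\label{loop}
H_0=\beta^\vee,\qquad S_{k\sigma}\subset FH_k+Z,\qquad[H_j,X_k]=2X_{j+k},
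\end{equation}
and such that
$$et^k\mapsto\ad X_{2k},\qquad ht^k\mapsto\ad H_{2k},\qquad ft^k\mapsto\ad Y_{2k}$$
is an action of $\sll_2(F)\otimes F[t^{\pm1}]$ on $K$ by derivations. Here $e,h,f$ is the standard basis, and $zt^k$ stands for $z\otimes t^k$. For type $\mathrm A_2^{(2)}$, in terms of Chevalley generators of $\sll_3$, one can take
$$X_k=(e_1+(-1)^ke_2)t^k,\qquad Y_k=2(f_1+(-1)^kf_2)t^k,$$
with $H_k=2(h_1+h_2)t^k$ for even $k$ and $H_k=\frac23(h_1-h_2)t^k$ for odd $k$. All these properties survive if we replace $\sigma$ by $-\sigma$ and every index $k$ by $-k$.

If $K$ had a shift map $s$ of degree $2\sigma$ compatible with this action, then $(zt^n)v=(zt^{n-1})s(v)$ would hold for all $v\in K$. We use a weaker property.

\begin{definition}
An element $v\in K_\xi$ is {\bf recurrent} if there are finitely many $v_i\in K_{\xi+2i\sigma}$, $i\ge0$, such that $v_0=v$ and
\begin{equation}\label{rec}
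\sum_i(zt^{n-i})\,v_i=0\quad\text{for all }z\in\sll_2(F)\text{ and }n\in\ZZ.
\end{equation}
\end{definition}

The proof of the next lemma is a weak form of an identity of Garland \cite{G}, familiar from the theory of Weyl modules \cite{CP}.

\begin{lemma}\label{garland}
If $v\in K_\xi$ is killed by all $et^k$, or by all $ft^k$, then $v$ is recurrent.
\end{lemma}

\begin{proof}
The automorphism of $\sll_2$ that exchanges $e$ and $f$ reduces us to the first case. We may assume that $v\ne0$, so that $m=\xi(\beta^\vee)$ is a nonnegative integer. Let $U$ be the subspace generated from $v$ by the operators $ht^k$, $k\in\ZZ$. Every vector of $U$ has $h$-weight $m$ and is killed by all $et^k$. Hence it is killed by $f^{m+1}$.

Consider the subalgebra spanned by the $et^k$ and $ht^k$ with $k\ge1$ and the $ft^k$ with $k\ge0$. In its enveloping algebra, the Poincar\'e--Birkhoff--Witt Theorem gives
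$$(et)^mf^{m+1}\equiv\sum_{i=0}^m(ft^{m-i})\,u_i$$
modulo the left ideal generated by the $et^k$. Here $u_i$ is a polynomial in the $ht^k$, $k\ge1$, of degree $i$ in $t$. In particular $u_0$ is a scalar. To find it, we add the $ht^k$ to the generators of the left ideal. Then
$$(et)\prod_l ft^{k_l}\equiv-2\sum_{i<j}ft^{k_i+k_j+1}\prod_{l\ne i,j}ft^{k_l},$$
and $m$ applications of this formula give $u_0=(-1)^mm!\,(m+1)!\ne0$.

The operator $\sum_i(ft^{m-i})u_i$ kills $U$, and so do its commutators with the $ht^k$, $k\in\ZZ$. Therefore the vectors $v_i=u_0^{-1}u_iv$ satisfy \eqref{rec} for $z=f$. Applying $e$, we obtain \eqref{rec} for $z=h$. The case $z=e$ is trivial.
\end{proof}

\begin{lemma}\label{allrec}
Every homogeneous element of $K$ is recurrent.
\end{lemma}

\begin{proof}
The recurrent elements of $K_\xi$ form a subspace. If the sequences $(v_i)$ and $(w_j)$ satisfy \eqref{rec}, then so does the sequence whose $k$-th term is $\sum_{i+j=k}[v_i,w_j]$, because
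$$\sum_{i,j}(zt^{n-i-j})[v_i,w_j]
=\sum_j\Big[\sum_i(zt^{n-j-i})v_i,\,w_j\Big]+\sum_i\Big[v_i,\,\sum_j(zt^{n-i-j})w_j\Big]=0.$$
Thus the recurrent elements span a graded subalgebra, and it suffices to treat $e_\alpha$ for $\alpha\in\Phi$. Note that $X_{2k}$ and $Y_{2k}$ are recurrent by Lemma \ref{garland}.

We use descending induction on $|\alpha|$, which takes finitely many values. By symmetry, assume that $(\alpha,\beta)\ge0$. If all $X_{2k}$ commute with $e_\alpha$, then Lemma \ref{garland} applies. Otherwise $v=[X_{2k},e_\alpha]\ne0$ for some $k$. Its root $\alpha+\beta+2k\sigma$ is longer than $\alpha$, and it lies in $\Phi$ by Lemma \ref{products}(1). So $v$ is recurrent by induction. By (I3), the recurrent element $[Y_{-2k},v]$ spans $\cL_\alpha$.
\end{proof}

An element $x\in K_{m\sigma}$ maps $\cL_{\pm\beta+k\sigma}$ into $\cL_{\pm\beta+(k+m)\sigma}$. These spaces generate $S$, so $\ad x$ restricts to a diagonal derivation of $S$ of degree $m$, in the terminology of \cite{MY2}. Define $c_x:\ZZ\to F$ by
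$$[x,X_k]=c_x(k)X_{k+m}.$$
We now show that this derivation has no vector field part.

\begin{proposition}\label{novf}
The function $c_x$ is constant for all $m\in\ZZ$ and $x\in K_{m\sigma}$.
\end{proposition}

\begin{proof}
Since $[H_1,x]\in S_{(m+1)\sigma}$, the function
$$c_{[H_1,x]}(k)=2\big(c_x(k)-c_x(k+1)\big)$$
is constant by \eqref{loop}. Hence $c_x(k)=a(x)k+c_x(0)$ for a scalar $a(x)$. For $x'\in K_{m'\sigma}$ we have
$$c_{[x,x']}(k)=c_{x'}(k)c_x(k+m')-c_x(k)c_{x'}(k+m),$$
and therefore
$$a([x,x'])=(m'-m)\,a(x)\,a(x').$$

Let $P=\{m\mid a(K_{m\sigma})\ne0\}$, and suppose that $P\ne\emptyset$. The sum of two distinct elements of $P$ is in $P$. Also $0\notin P$, since $\sigma$ vanishes on $K_0$. If $P$ had elements of both signs, then the sum of its least positive element and its greatest negative element would be an element of $P$ strictly between them. This is impossible. Replacing $\sigma$ by $-\sigma$ if necessary, we may assume that $P$ consists of negative integers.

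Let $m=\max P$, and take $x\in K_{m\sigma}$ with $a(x)\ne0$. Lemma \ref{allrec} gives $x_i\in K_{(m+2i)\sigma}$ with $x_0=x$ that satisfy \eqref{rec}. For $z=e$ this says that
$$\sum_ic_{x_i}(2n-2i)=0\quad\text{for all }n\in\ZZ.$$
By the choice of $m$, we have $a(x_i)=0$ for $i>0$. The left side is thus an affine function of $n$ with slope $2a(x)\ne0$, a contradiction.
\end{proof}

The consequence that we need does not refer to $S$.

\begin{corollary}\label{central}
Let $\alpha,\beta\in\Phi$ with $\alpha+\beta\in G$. Then $[K_{-\alpha-\beta},[\cL_\alpha,\cL_\beta]]\subset Z$.
\end{corollary}

\begin{proof}
This is clear if $\alpha+\beta=0$. Otherwise put $\sigma=-\alpha-\beta$, so that $\beta+\sigma\in\Phi$. Let $x\in K_\sigma$ and $y\in[\cL_\alpha,\cL_\beta]\subset S_{-\sigma}$. Then $[x,y]\in S_0\subset F\beta^\vee+Z$. Since $c_x$ and $c_y$ are constant, $[x,y]$ commutes with $X_0$. Hence $[x,y]\in Z$.
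\end{proof}

\section{Invariant forms}

We first show that the inert root spaces generate a proper ideal of $K$.

\begin{lemma}\label{triple}
If $\xi$ is inert and $\alpha,\ \beta,\ \xi+\alpha+\beta\in\Phi$, then $[\cL_\beta,[\cL_\alpha,\cL_\xi]]=0$.
\end{lemma}

\begin{proof}
Put $\gamma=-\xi-\alpha-\beta\in\Phi$ and let $x\in\cL_\xi$. For an ordering $(p,q,r)$ of $e_\alpha,e_\beta,e_\gamma$, put
$$\theta(r,q,p)=[r,[q,[p,x]]]\in\cH.$$
We claim that the class of $\theta$ modulo $Z$ does not depend on the ordering.

First, $[[r,q],[p,x]]\in Z$ for every ordering. If $[r,q]$ has isotropic weight, this is Corollary \ref{central}. If $[r,q]$ is nonzero of anisotropic weight, then this weight lies in $\Phi$ by Lemma \ref{products}(1). So does the opposite weight, and $[p,x]=0$ by Lemma \ref{products}(2). Now
\begin{align*}
\theta(r,q,p)-\theta(q,r,p)&=[[r,q],[p,x]],\\
\theta(r,q,p)-\theta(r,p,q)&=[[r,[q,p]],x]+[[q,p],[r,x]].
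\end{align*}
The term $[[r,[q,p]],x]$ lies in $Z$ by Corollary \ref{dichotomy}. This proves the claim.

The sum of $\xi+\alpha$, $\xi+\beta$ and $\xi+\gamma$ is $2\xi\notin G$. We can therefore choose an ordering in which $[p,x]$ has anisotropic weight. By Lemma \ref{products}(2), $[p,x]$ is zero or has an inert root. The weight of $[q,[p,x]]$ is in $\Phi$, so this element is zero by the same lemma. Thus $\theta\in Z$ for all orderings. If $[e_\beta,[e_\alpha,x]]$ were nonzero, then $\theta(e_\gamma,e_\beta,e_\alpha)$ would be a nonzero multiple of $\gamma^\vee$, which is not in $Z$.
\end{proof}

\begin{lemma}\label{ideal}
There is a graded ideal $I$ of $K$ that contains all inert root spaces and satisfies $I_\alpha=0$ for all $\alpha\in\Phi$.
\end{lemma}

\begin{proof}
Let $I$ be the sum of the spaces $\cL_\xi$ and $[\cL_\alpha,\cL_\xi]$, where $\xi$ is inert, $\alpha\in\Phi$ and $\xi+\alpha\in G$. Let $\beta\in\Phi$. By Lemma \ref{products}(2), $[\cL_\beta,\cL_\xi]\subset I$. The space $[\cL_\beta,[\cL_\alpha,\cL_\xi]]$ has anisotropic weight, so by Lemma \ref{triple} it is zero or lies in an inert root space. Hence $I$ is normalized by a set of generators of $K$.
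\end{proof}

We write
$$K=N\oplus K^0,\qquad N=\bigoplus_{\xi\notin G}K_\xi,\qquad K^0=\bigoplus_{\sigma\in G}K_\sigma.$$
In defining $\cB$, we declare homogeneous elements orthogonal unless their weights have sum zero. For $\xi\notin G$, $x\in K_\xi$ and $y\in K_{-\xi}$, put
$$\cB(x,y)=\frac{\xi([x,y])}{(\xi,\xi)}.$$
This defines $\cB(x,y)=\cB(y,x)$ whenever one of the arguments is in $N$. It vanishes on inert root spaces, so $\cB(I,N)=0$. For $\alpha\in\Phi$ we have $\cB(e_\alpha,f_\alpha)=2/(\alpha,\alpha)$.

\begin{lemma}\label{partial}
For $u\in K$ and $x,y\in N$, we have $\cB([u,x],y)+\cB(x,[u,y])=0$.
\end{lemma}

\begin{proof}
We may assume that $x,y,u$ are nonzero and homogeneous of weights $\lambda,\mu,\nu$, with $\lambda+\mu+\nu=0$. If one of these roots is inert, both terms vanish by Lemma \ref{ideal}. So let $\lambda,\mu\in\Phi$ and $\nu\in G\cup\Phi$.

Suppose that $\nu\in G$. Then
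$$[[u,x],y]+[x,[u,y]]=[u,[x,y]]\in Z$$
by Corollary \ref{central}. The roots $\lambda$ and $-\mu$ agree on $K_0$ and have the same length. Applying $\lambda$ and dividing by $(\lambda,\lambda)$, we obtain the assertion.

Suppose that $\nu\in\Phi$. There is nothing to prove if $[u,x]=[u,y]=0$, so by symmetry assume that $[u,x]\ne0$. Then $\pm\lambda,\pm\mu,\pm\nu$ are real roots of $K(\lambda,\nu)$. Let $\cB'$ be the standard invariant form of this algebra of finite or affine type. For $\alpha,\beta\in\{\lambda,\mu,\nu\}$, invariance gives
$$\alpha(\beta^\vee)\cB'(e_\alpha,f_\alpha)=\cB'(\alpha^\vee,\beta^\vee)=\beta(\alpha^\vee)\cB'(e_\beta,f_\beta).$$
The set $\{\lambda,\mu,\nu\}$ is connected, since its members are anisotropic and have sum zero. By \eqref{rootform}, the nonzero number $(\alpha,\alpha)\cB'(e_\alpha,f_\alpha)$ is the same for all three. Hence $\cB$ is a multiple of $\cB'$ on the root spaces involved, and the assertion follows.
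\end{proof}

\begin{proof}[Proof of Theorem \ref{thmform}]
It remains to define $\cB$ on $K^0\times K^0$. For $x,y,x',y'\in N$, put
$$\rho(x,y,x',y')=\cB([[x,y],x'],y').$$
This expression is skew in $x,y$. It is skew in $x',y'$ by Lemma \ref{partial}, and its cyclic sum over $x,y,x'$ vanishes by the Jacobi identity. As for a curvature tensor, these three identities imply
\begin{equation}\label{pair}
\rho(x,y,x',y')=\rho(x',y',x,y).
\end{equation}
By \eqref{span}, any $u,v\in K^0$ can be written as $u=\sum_i[x_i,y_i]$ and $v=\sum_j[x'_j,y'_j]$ with all entries in $N$. We put
$$\cB(u,v)=\sum_{i,j}\rho(x_i,y_i,x'_j,y'_j)=\sum_j\cB([u,x'_j],y'_j).$$
The right side does not depend on the expression for $u$. By \eqref{pair}, it does not depend on that for $v$, and it is symmetric in $u$ and $v$. We obtain a nonzero graded symmetric form on $K$.

Let $x\in N$ and $u,v\in K$ be homogeneous with total weight zero. We check that
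$$\cB([x,u],v)+\cB(u,[x,v])=0.$$
At most one of $u,v$ lies in $K^0$. If neither does, this is Lemma \ref{partial}. If one does, it is the definition of $\cB$ on $K^0$. The elements of $\cL$ that act skew-symmetrically on $K$ form a subalgebra, which contains $N$ and $\cH$. Thus $\cB$ is $\cL$-invariant.

By (S2), an ideal of $K$ that contains one space $\cL_\alpha$, $\alpha\in\Phi$, contains all of them and equals $K$. Let $I'$ be an ideal of $\cL$ properly contained in $K$. It is graded, so it is orthogonal to every $\cL_\alpha$, $\alpha\in\Phi$. Its orthogonal space is an ideal, and hence is $K$. Thus $I'\subset J$, and $J$ is the largest such ideal.

Finally, any $\cL$-invariant symmetric form on $K$ is graded. After we subtract a suitable multiple of $\cB$, its radical contains $\cL_{\alpha_0}$ and therefore equals $K$. This proves uniqueness.
\end{proof}

We record that, for an anisotropic root $\xi$,
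\begin{equation}\label{radical}
J_\xi=0\ \text{ if }\xi\in\Phi,\qquad J_\xi=K_\xi\ \text{ if $\xi$ is inert}.
\end{equation}

\section{Locally Lie $G$-tori}

Let $\Delta$ be a locally finite irreducible root system, and let $\Delta^{\red}$ be its set of indivisible roots. We recall the following notion from \cite[Sec.~2]{MY2}.

\begin{definition}
A {\bf locally Lie $G$-torus} of type $\Delta$ is a Lie algebra $T$ with these properties.
\begin{itemize}
\item[(LT1)] $T=\bigoplus T_\mu^g$ is graded by $\ZZ\Delta\times G$, and $T_\mu^g=0$ unless $\mu\in\Delta\cup\{0\}$.
\item[(LT2)] $T_0^g$ is the sum of the spaces $[T_\mu^{g'},T_{-\mu}^{g-g'}]$ with $\mu\in\Delta$ and $g'\in G$.
\item[(LT3)] For $\mu\in\Delta$ and $0\ne x\in T_\mu^g$, there is $y\in T_{-\mu}^{-g}$ such that $[x,y]$ acts on each $T_\nu^{g'}$ by the scalar $2(\nu,\mu)/(\mu,\mu)$.
\item[(LT4)] $\dim T_\mu^g\le1$ for $\mu\in\Delta$, with equality if $g=0$ and $\mu\in\Delta^{\red}$.
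\item[(LT5)] The degrees $g$ that occur in $T$ generate $G$.
\end{itemize}
\end{definition}

\begin{lemma}\label{noinert}
If the rank of $\cL$ is at least $2$, then there are no inert roots.
\end{lemma}

\begin{proof}
Let $N'=\bigoplus_{\alpha\in\Phi}\cL_\alpha$, and let $Y$ be spanned by the elements $y=[e_\alpha,e_\beta]$ with $\alpha,\beta\in\Phi$ and $\alpha+\beta\in G$. By Lemma \ref{products}(1), $[N',N']\subset N'+Y$. It suffices to show that $[y,e_\gamma]\in N'$ for all such $y$ and all $\gamma\in\Phi$, since then $K=N'+Y$.

Suppose first that $\gamma$ is not proportional to $\alpha$ modulo $\QQ G$. In
$$[y,e_\gamma]=[e_\alpha,[e_\beta,e_\gamma]]-[e_\beta,[e_\alpha,e_\gamma]],$$
every bracket on the right has anisotropic weight. So Lemma \ref{products}(1) gives the assertion.

Now suppose that $\gamma$ is proportional to $\alpha$ modulo $\QQ G$. By (S2) and the assumption on the rank, there is $\eta\in\Phi$, not proportional to $\gamma$ modulo $\QQ G$, with $(\eta,\gamma)>0$. By (I2), (I3) and Lemma \ref{products}(1), we have $\gamma-\eta\in\Phi$ and $\cL_\gamma=[\cL_\eta,\cL_{\gamma-\eta}]$. The first case applies to $\eta$ and to $\gamma-\eta$. Hence $[y,e_\gamma]\in[N',N']$. Since its weight is anisotropic, it lies in $N'$.
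\end{proof}

\begin{proof}[Proof of Theorem \ref{thmtorus}]
By Lemma \ref{semidef}, (S2), (I1), (I2) and (I4), $\Phi$ is a reduced locally extended affine root system in the sense of \cite{Y2}. Such a system has a reflectable section (\cite{Y2}; see also \cite[Sec.~4]{MY2}). This means that $\QQ G$ has a complement in $\QQ\Phi$ such that the projection $\Delta$ of $\Phi$ to it is a locally finite irreducible root system with $\Delta^{\red}\subset\Phi$. It follows that $Q=\ZZ\Delta\oplus G$.

Let $T=K/J$, or let $T=K$ in rank at least $2$. By \eqref{radical} and Lemma \ref{noinert}, the anisotropic weights of $T$ are exactly the elements of $\Phi$. Put $T_\mu^g=T_{\mu+g}$. Then (LT1) holds, (LT2) follows from \eqref{span}, and (LT3) follows from \eqref{rootform}. Property (LT4) follows from (I1) and $\Delta^{\red}\subset\Phi$. Property (LT5) holds because $\Phi$ generates $Q$.

The center of a perfect Lie algebra lies in the radical of any invariant form. Hence $K/J$ is centerless, and $J$ contains the center of $K$. In rank at least $2$ we have $J\subset K^0$, so $[J,N]\subset J\cap N=0$. Thus $J$ is the center in this case.

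Finally, let $T=K/J$. We construct a LEALA by the usual double extension (cf.\ \cite{Y1}). Put $C=G\otimes_\ZZ F$. Let $D$ be the $F$-span of the coordinate functions for a basis of $\QQ G$, where $d\in D$ acts on $T_\mu^g$ by $d(g)$. On $E=T\oplus C\oplus D$, let $C$ be central, let $D$ be abelian and act on $T$ in this way, and put
$$[x,y]_E=[x,y]+\cB(x,y)\,g\quad\text{for }x\in T_\mu^g,\ y\in T.$$
Extend $\cB$ by the natural pairing of $C$ and $D$, with both spaces totally isotropic and orthogonal to $T$. Since $D$ acts by skew derivations, $E$ is a Lie algebra with a nondegenerate invariant form. It is split relative to $T_0^0\oplus C\oplus D$. A root $\xi=\mu+g$ satisfies $\xi(t_\xi)=(\mu,\mu)$, so the roots with $\xi(t_\xi)\ne0$ are those in $\Phi$. They are integrable in $E$ and form a connected set. Hence $E$ is a LEALA. Its core is a central extension of the centerless algebra $T$, so its centerless core is $T$.
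\end{proof}

\begin{remark}
Locally Lie $\ZZ$-tori are classified in \cite[Sec.~3]{MY2}. Thus, if $G\cong\ZZ$ and the rank is at least $2$, conditions (S1)--(S3) alone force $K$ to be a locally loop algebra or its universal covering.
\end{remark}

\section{Free subalgebras}

Call a Lie algebra {\bf small} if it has no nonabelian free subalgebra. Smallness passes to subalgebras, quotients and directed unions. It also passes to extensions. Indeed, a nonzero ideal of a nonabelian free Lie algebra is again nonabelian and free by the Shirshov--Witt Theorem \cite[Ch.~2]{Re}. Algebras that satisfy a nontrivial polynomial identity are small, and so are finitely generated algebras of polynomial growth.

We use the following theorem of Bahturin and Zaicev \cite{BZ}: {\it if a Lie algebra is graded by a finite abelian group and its component of degree zero satisfies a nontrivial polynomial identity, then the whole algebra satisfies one.}

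\begin{lemma}\label{small}
A $2$-affine Lie algebra is small, and the growth assertions of Theorem \ref{thmfree} hold for it.
\end{lemma}

\begin{proof}
The core is the directed union of the subalgebras $K(\Pi)$, with $\Pi$ as in Section 3. Let $n$ be the cardinality of $\Pi$, and put $J(\Pi)=J\cap K(\Pi)$.

The algebra $K(\Pi)/J(\Pi)$ is graded by the free abelian group $\ZZ\Pi$ of finite rank. Its anisotropic components have dimension at most $1$ by \eqref{radical}. Its isotropic components then have dimension at most $2n$ by \eqref{span}. Hence it has polynomial growth. In rank at least $2$, the same argument applies to $K(\Pi)$ by Lemma \ref{noinert}. This proves the growth assertions.

Let $\sigma\in12G$ and $\alpha\in\Phi$. By Lemma \ref{twelve} and \eqref{radical}, we have $[J_\sigma,\cL_\alpha]\subset J_{\alpha+\sigma}=0$. Thus $J_\sigma$ is central in $K$. By Proposition \ref{bounded}, there is a positive multiple $m$ of $12$ such that
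$$R\cap m\ZZ\Pi\subset mG_\Pi.$$
Grade $J(\Pi)$ by the finite group $\ZZ\Pi/m\ZZ\Pi$. Its component of degree zero is abelian, so $J(\Pi)$ satisfies a nontrivial identity. Therefore $K(\Pi)$ is an extension of small algebras. It follows that $K$ is small, and so is $\cL$, because $\cL/K$ is abelian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmfree}]
Let $\cL$ be a coral split Lie algebra. If (S3) fails, then by Lemma \ref{ranktwo} $\cL$ contains a Kac--Moody algebra $\mathfrak g$ of rank $2$ and indefinite type. Such an algebra is symmetrizable and has a positive root $\delta$ of negative square length \cite[Thm 5.6]{K2}. The subalgebra $\bigoplus_{k\ge1}\mathfrak g_{k\delta}$ is infinite-dimensional and free \cite[Prop.~5.5, Cor.~11.12]{K2}. Hence $\cL$ is not small.

Suppose that (S3) holds. Let $\Phi_j$ be the connected components of $\Phi$. We show that the subalgebras $K(\Phi_j)$ commute with each other. Let $\alpha,\beta$ lie in different components, so that $a=b=0$ in Lemma \ref{ranktwo}. In case (1) the two triples commute. In case (2), $S=K(\alpha,\beta)$ is simple of type $\mathrm B_2$. Consider the conjugates of $e_\alpha$ under the group generated by $\exp\ad\cL_{\pm\alpha}$ and $\exp\ad\cL_{\pm\beta}$. They span a nonzero ideal of $S$, so $S$ has a basis of elements that act locally nilpotently on $\cL$. By the Poincar\'e--Birkhoff--Witt Theorem, $\cL$ is a locally finite $S$-module. Then $\beta-\alpha$ is integrable and connects $\alpha$ with $\beta$. So case (2) does not occur.

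It follows that an integrable root $\xi$ of $\cH+K(\Phi_j)$ is integrable in $\cL$. Its coroot is a combination of coroots of $\Phi_j$, and $\xi(\xi^\vee)=2$, so $\xi\in\Phi_j$. Thus $\cH+K(\Phi_j)$ is $2$-affine, and $K(\Phi_j)$ is small by Lemma \ref{small}. The sum $K$ of these commuting ideals is small, and hence so is $\cL$.
\end{proof}

Theorems \ref{thmleala} and \ref{thmfree}, together with the Kac Conjecture, give the following characterization.

\begin{corollary}
Let $\cL$ be a split Lie algebra with a nondegenerate invariant symmetric bilinear form, and assume {\rm (S1)} and {\rm (S2)}. Then $\cL$ is a LEALA if and only if it contains no nonabelian free Lie algebra. \qed
\end{corollary}

\section{Algebras of rank $1$}

We finish by showing that inert roots do occur.

\begin{example}\label{example}
Let $F[\epsilon]$ be the algebra of dual numbers and put $q=-1-\epsilon$. Let $\mathcal A$ be the associative $F[\epsilon]$-algebra with basis $x^my^n$ ($m,n\in\ZZ$) and relation $xy=qyx$. It has an $F$-linear involution with
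$$x^*=x,\qquad y^*=y,\qquad\epsilon^*=-\epsilon,$$
since $q^*=q^{-1}$. We have $(x^my^n)^*=(-1)^{mn}(1-mn\epsilon)x^my^n$. Hence the symmetric elements of degree $(m,n)$ form a line over $F$, spanned by
$$b_{m,n}=\begin{cases}(1-\frac{mn}{2}\epsilon)\,x^my^n&\text{if $mn$ is even},\\ \epsilon\,x^my^n&\text{if $mn$ is odd}.\end{cases}$$
Let $d_1,d_2$ be the degree derivations of $\mathcal A$, and put
$$\mathcal M=\left\{\begin{pmatrix}a&b\\c&-a^*\end{pmatrix}\ \middle|\ a,b,c\in\mathcal A,\ b^*=b,\ c^*=c\right\}\oplus Fd_1\oplus Fd_2.$$
This is a split Lie algebra relative to the span $\cH$ of $\dia(1,-1)$, $\dia(\epsilon,\epsilon)$, $d_1$ and $d_2$. Its roots are $k\alpha+m\delta_1+n\delta_2$ with $k\in\{0,\pm1\}$ and $m,n\in\ZZ$, where $b_{m,n}e_{12}$ spans the root space with $k=1$.

If $mn$ is even, then $b_{m,n}$ is invertible, and $\alpha+m\delta_1+n\delta_2$ is integrable with coroot $\dia(1,-1)$. If $mn$ is odd, then this root space commutes with its opposite, because $\epsilon^2=0$. The roots with $k=0$ vanish on $\cH\cap[\mathcal M,\mathcal M]$. Let $K$ be the core of $\mathcal M$. It follows that $\cL=\cH+K$ is $2$-affine of rank $1$, with
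$$\Phi=\{\pm\alpha+m\delta_1+n\delta_2\mid mn\text{ is even}\}.$$
However, $K$ contains
$$[[xe_{12},e_{21}],ye_{12}]=(xy+yx)e_{12}=-\epsilon yx\,e_{12}\ne0.$$
Thus $\alpha+\delta_1+\delta_2$ is inert. The radical $J$ is not central, and $K$ violates (LT3).
\end{example}

\begin{remark}
In rank $1$, the proof of Lemma \ref{small} shows that every finitely generated subalgebra of $J$ satisfies a polynomial identity. We do not know whether these subalgebras always have polynomial growth. This is why Theorem \ref{thmfree} asserts polynomial growth only for $K/J$ in that case.
\end{remark}

\begin{thebibliography}{AABGP}

\bibitem[AABGP]{AABGP} B. Allison, S. Azam, S. Berman, Y. Gao and A. Pianzola, {\it Extended affine Lie algebras and their root systems}, Mem. Amer. Math. Soc. {\bf 126} (1997), no. 603.

\bibitem[BZ]{BZ} Yu. Bahturin and M. Zaicev, {\it Identities of graded algebras}, J. Algebra {\bf 205} (1998), 1--12.

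\bibitem[Bo]{Bo} N. Bourbaki, {\it Groupes et alg\`ebres de Lie}, Chap. VII--VIII, Hermann, 1975.

\bibitem[CP]{CP} V. Chari and A. Pressley, {\it Weyl modules for classical and quantum affine algebras}, Represent. Theory {\bf 5} (2001), 191--223.

\bibitem[G]{G} H. Garland, {\it The arithmetic theory of loop algebras}, J. Algebra {\bf 53} (1978), 480--551.

\bibitem[IM]{IM} K. Iohara and O. Mathieu, {\it Classification of simple Lie algebras on a lattice}, Proc. London Math. Soc. {\bf 106} (2013), 508--564.

\bibitem[K1]{K1} V. Kac, {\it Simple irreducible graded Lie algebras of finite growth}, Math. USSR-Izv. {\bf 2} (1968), 1271--1311.

\bibitem[K2]{K2} V. Kac, {\it Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[KN]{KN} B. K\"urner and K.-H. Neeb, {\it Invariant symmetric bilinear forms for reflection groups}, J. Geom. {\bf 71} (2001), 99--127.

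\bibitem[LN]{LN} O. Loos and E. Neher, {\it Reflection systems and partial root systems}, Forum Math. {\bf 23} (2011), 349--411.

\bibitem[M]{M} O. Mathieu, {\it Classification of simple graded Lie algebras of finite growth}, Invent. Math. {\bf 108} (1992), 455--519.

\bibitem[MY1]{MY1} J. Morita and Y. Yoshii, {\it Locally extended affine Lie algebras}, J. Algebra {\bf 301} (2006), 59--81.

\bibitem[MY2]{MY2} J. Morita and Y. Yoshii, {\it Locally loop algebras and locally affine Lie algebras}, J. Algebra {\bf 440} (2015), 379--442.

\bibitem[N1]{N1} K.-H. Neeb, {\it Integrable roots in split graded Lie algebras}, J. Algebra {\bf 225} (2000), 534--580.

\bibitem[N2]{N2} K.-H. Neeb, {\it Unitary highest weight modules of locally affine Lie algebras}, Contemp. Math. {\bf 506} (2010), 227--262. Numbering as in arXiv:0904.0134.

\bibitem[Ne]{Ne} E. Neher, {\it Lie tori}, C. R. Math. Acad. Sci. Soc. R. Can. {\bf 26} (2004), 84--89.

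\bibitem[Re]{Re} C. Reutenauer, {\it Free Lie algebras}, Oxford University Press, 1993.

\bibitem[Y1]{Y1} Y. Yoshii, {\it Lie tori---a simple characterization of extended affine Lie algebras}, Publ. Res. Inst. Math. Sci. {\bf 42} (2006), 739--762.

\bibitem[Y2]{Y2} Y. Yoshii, {\it Locally extended affine root systems}, Contemp. Math. {\bf 506} (2010), 285--302.

\end{thebibliography}

\end{document}
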